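# A one-page proof of the majorizing measures lower bound for general processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathak and Zhivotovskiy proved that the lower bound in Talagrand's majorizing measures theorem holds for every centered random vector whose translates have quadratically bounded Kullback–Leibler divergence. We give a short, self-contained proof under a weaker hypothesis. The admissible partitions are built directly, using one telescoping sum and one packing argument. The proof needs no priors, mutual information, rate–distortion integral, minimax theorem or majorizing measure. It also uses neither Sudakov minoration nor concentration of measure.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm on $\mathbb R^d$, and let $T\subset\mathbb R^d$ be nonempty and bounded. A sequence $(\mathcal A_n)_{n\ge0}$ of partitions of $T$ is *admissible* if $\mathcal A_0=\{T\}$, each $\mathcal A_{n+1}$ refines $\mathcal A_n$, and $\#\mathcal A_n\le 2^{2^n}$. Let $A_n(t)$ be the cell of $\mathcal A_n$ containing $t$. Talagrand's functional is
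$$
\gamma_2(T)=\inf_{(\mathcal A_n)\text{ admissible}}\ \sup_{t\in T}\ \sum_{n\ge0}2^{n/2}\operatorname{diam}A_n(t).
$$
Let $X\sim\mu$ be a centered random vector in $\mathbb R^d$, meaning that $\mathbb E|X|<\infty$ and $\mathbb EX=0$. Let $\mu_\theta$ be the law of $\theta+X$, and put
$$
C_{\rm KL}(\mu)=\sup_{\theta\ne\eta}\frac{\mathrm{KL}(\mu_\theta\,\|\,\mu_\eta)}{|\theta-\eta|^2}.
$$
Logarithms are natural. The following is the main theorem of Pathak and Zhivotovskiy [7], here with an explicit constant that we have not optimized.

**Theorem 1.** *If $X\sim\mu$ is centered and $C_{\rm KL}(\mu)<\infty$, then for every nonempty bounded $T\subset\mathbb R^d$,*
$$
\gamma_2(T)\le 8\cdot10^4\,\sqrt{C_{\rm KL}(\mu)}\ \mathbb E\sup_{t\in T}\langle X,t\rangle .
$$

### Previous work

For Gaussian $X$, this is Talagrand's theorem [8]. The short geometric proofs of van Handel [10] and Talagrand [9, §§2.9–2.10] apply a partitioning scheme to a growth condition. That condition is derived from Sudakov minoration and Gaussian concentration. Other Gaussian proofs include those of Borst, Dadush, Olver and Sinha [2] by convex duality, Liu [4] by lifting to stationary processes, and Zadik [11] by Bayesian estimation combined with Liu's minimax argument. The later papers [1, 3, 5] treat non-Gaussian vectors with independent coordinates.

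The only earlier proof of Theorem 1 in full generality that we know is the one in [7], which builds on [4, 6, 11]. It has five stages:

1. An identity from [6] expresses the expected supremum as an integrated least squares risk.
2. The risk is averaged over a prior and compared, through mutual information, with Liu's rate–distortion integral.
3. Liu's penalization lemma, Sion's minimax theorem and a data processing estimate give a majorizing measure on each finite subset of $T$.
4. A theorem of Talagrand converts majorizing measures into admissible partitions.
5. A further result passes from finite subsets to $T$.

### What is new

We keep only a discrete form of stage 1, which we prove in a few lines. We replace stages 2–5 by a direct construction that works on any bounded set. The new idea is to split each cell according to the least squares risk *at its individual points*, at a noise level *set by the diameter of that cell*. These noise levels automatically decrease geometrically along every chain of cells, so the risks can be summed by telescoping.

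The construction uses only the following property of $X$.

> **(S)** For every $m\ge1$, every $h\in\mathbb R^d$ with $|h|^2\le m$, and every Borel set $B\subset\mathbb R^d$,
> $$\mathbb P(X\in B)\ge 0.9\quad\Longrightarrow\quad \mathbb P(X+h\in B)>2^{-m}.$$

**Theorem 2.** *If $X$ is centered and satisfies* (S)*, then for every nonempty bounded $T\subset\mathbb R^d$,*
$$
\gamma_2(T)\le 4\cdot10^4\ \mathbb E\sup_{t\in T}\langle X,t\rangle .
$$

Section 2 proves both theorems completely. Section 3 shows that (S) can hold when $C_{\rm KL}(\mu)=\infty$, so Theorem 2 is strictly more general than Theorem 1.

## 2. The proof

Let $X$ be centered and satisfy (S), and put $w=\mathbb E\sup_{t\in T}\langle X,t\rangle\in[0,\infty)$. Let $K$ be the closed convex hull of $T$, and let $\Pi:\mathbb R^d\to K$ be the nearest-point map, which is continuous. For $t\in T$ and $\lambda>0$, define
$$
R(t,\lambda)=\mathbb E\,\big|\Pi(t+X/\lambda)-t\big|^2 .
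$$
This is the mean squared error when $t$ is estimated by projecting the noisy observation $t+X/\lambda$ onto $K$.

**Lemma 3 (telescoping).** *Let $t\in T$, and let $\lambda_0,\lambda_1,\dots$ be a finite or infinite sequence of positive numbers with $\lambda_{n+1}\ge\sqrt2\,\lambda_n$. Then*
$$
\sum_n\lambda_nR(t,\lambda_n)\le 7w .
$$

*Proof.* For $\lambda\ge0$, let
$$
F(\lambda)=\mathbb E\max_{u\in K}\big\{2\langle X,u-t\rangle-\lambda|u-t|^2\big\}.
$$
The choice $u=t$ shows that $F\ge0$. Since $X$ is centered, $F(\lambda)\le F(0)=2w$.

For $\lambda>0$, the expression in braces equals $|X|^2/\lambda-\lambda|u-t-X/\lambda|^2$, so it is maximized at $u=\Pi(t+X/\lambda)$. Using this same $u$ in the maximum defining $F(\lambda')$ gives
$$
F(\lambda')\ge F(\lambda)+(\lambda-\lambda')R(t,\lambda)\qquad(0\le\lambda'\le\lambda).
$$
Set $\lambda_{-1}=0$. Then $\lambda_n-\lambda_{n-1}\ge(1-1/\sqrt2)\lambda_n\ge\frac27\lambda_n$, and therefore
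$$
\tfrac27\,\lambda_nR(t,\lambda_n)\le F(\lambda_{n-1})-F(\lambda_n).
$$
The right-hand sides sum to at most $2w$. ∎

**Lemma 4 (packing).** *Let $A\subset T$ have diameter $D>0$, let $n\ge0$ be an integer, and put $\lambda=2^{n/2}/D$. Call $t\in A$* easy *if $R(t,\lambda)\le D^2/640$, and* hard *otherwise. Then the easy points can be partitioned into fewer than $2^{2^n}$ sets of diameter at most $D/2$.*

*Proof.* We may assume that there is an easy point. Let $t_1,\dots,t_N$ be easy points at pairwise distances greater than $D/4$. By Markov's inequality, each set
$$
B_i=\big\{x:\ |\Pi(t_i+x/\lambda)-t_i|\le D/8\big\}
$$
satisfies $\mathbb P(X\in B_i)\ge0.9$. The vector $h_i=\lambda(t_1-t_i)$ has $|h_i|^2\le2^n$, so (S) gives
$$
\mathbb P\big(|\Pi(t_1+X/\lambda)-t_i|\le D/8\big)=\mathbb P(X+h_i\in B_i)>2^{-2^n}.
$$
The $N$ events on the left are disjoint, so $N<2^{2^n}$.

Now choose such a family with $N$ maximal. Every easy point lies within $D/4$ of some $t_i$. Group the easy points according to the first such index $i$. ∎

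**Proof of Theorem 2.** We may assume that $\operatorname{diam}T>0$.

*The partitions.* Start with $\mathcal A_0=\{T\}$. To obtain $\mathcal A_{n+1}$, apply Lemma 4, with this $n$, to each cell of $\mathcal A_n$ of positive diameter. Partition its easy points as in the lemma, and let its hard points, if there are any, form one more cell. Leave singletons unchanged. Each cell splits into at most $2^{2^n}$ cells. Since $2^{2^n}\cdot2^{2^n}=2^{2^{n+1}}$, the sequence is admissible.

*The recursion.* Fix $t\in T$. Write $D_n=\operatorname{diam}A_n(t)$ and $a_n=2^{n/2}D_n$. As long as $D_n>0$, put
$$
\lambda_n=2^{n/2}/D_n,\qquad b_n=640\,\lambda_nR(t,\lambda_n),
$$
and put $b_n=0$ once $D_n=0$. Since $D_{n+1}\le D_n$, we have $\lambda_{n+1}\ge\sqrt2\,\lambda_n$ whenever both are defined. Lemma 3 therefore gives
$$
\sum_{n\ge0}b_n\le 4480\,w. \tag{1}
$$
If $t$ is easy at step $n$, then $D_{n+1}\le D_n/2$, so $a_{n+1}\le a_n/\sqrt2$. If $t$ is hard, then $a_n=\lambda_nD_n^2<b_n$, so $a_{n+1}\le\sqrt2\,a_n\le\sqrt2\,b_n$. In both cases, and trivially when $D_n=0$,
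$$
a_{n+1}\le \frac{a_n}{\sqrt2}+\sqrt2\,b_n. \tag{2}
$$

*The first term.* At step $0$, the easy points form at most one set, of diameter at most $D_0/2$. Hence some $s\in T$ is hard. Lemma 3, applied to $s$ and the single number $\lambda_0$, gives
$$
a_0=\lambda_0D_0^2<640\,\lambda_0R(s,\lambda_0)\le4480\,w. \tag{3}
$$

*Summation.* Sum (2) over $0\le n<M$, and use (1) and (3):
$$
\Big(1-\frac1{\sqrt2}\Big)\sum_{n=0}^Ma_n\le a_0+\sqrt2\sum_{n\ge0}b_n\le(1+\sqrt2)\,4480\,w .
$$
Letting $M\to\infty$ yields $\sum_n a_n\le\frac72\cdot\frac52\cdot4480\,w\le4\cdot10^4\,w$. This holds for every $t\in T$. ∎

**Proof of Theorem 1.** Distinct translates of $\mu$ have distinct means, so $C_{\rm KL}(\mu)>0$. Multiplying $X$ by $c>0$ divides $C_{\rm KL}$ by $c^2$ and multiplies the expected supremum by $c$. We may therefore assume that $C_{\rm KL}(\mu)=1/4$. By Theorem 2, it is then enough to verify (S).

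Let $m\ge1$ and $|h|^2\le m$. Suppose that $p=\mathbb P(X\in B)\ge0.9$, and put $q=\mathbb P(X+h\in B)$. Jensen's inequality, applied on $B$ and on its complement, gives
$$
\frac m4\ \ge\ \mathrm{KL}(\mu\,\|\,\mu_h)\ \ge\ p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ \ge\ 0.9\log\frac1q-\frac13 .
$$
The last step uses $-p\log p-(1-p)\log(1-p)\le0.326$ for $p\ge0.9$. Since $m\ge1$,
$$
\log\frac1q\le\frac{10}{9}\Big(\frac14+\frac13\Big)m<0.65\,m<m\log2 .
$$
Thus $q>2^{-m}$, which is (S). ∎

## 3. Remarks

**The Gaussian case needs no entropy.** Let $Y\sim N(0,4I_d)$ have density $f$. Since $\int f(x)^2/f(x-h)\,dx=e^{|h|^2/4}$, the Cauchy–Schwarz inequality gives
$$
\mathbb P(Y+h\in B)\ge e^{-|h|^2/4}\,\mathbb P(Y\in B)^2. \tag{4}
$$
For $m\ge1$ we have $0.81\,e^{-m/4}\ge(0.81\,e^{-1/4})^m>2^{-m}$, so $Y$ satisfies (S). Apart from centering, (4) is thus the only property of the Gaussian law needed for Talagrand's lower bound.

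**Condition (S) is strictly weaker than the KL condition.** Let $U=\{y:|y_1|>0.01\}$, and let $X$ have the law $\mu$ of $Y$ conditioned on $Y\in U$. Then $X$ is centered. Moreover $\mu\not\ll\mu_{e_1}$, so $C_{\rm KL}(\mu)=\infty$.

To check (S), note that $Y$ lies in any given translate of the slab $U^c$ with probability less than $0.01$. If $\mathbb P(X\in B)\ge0.9$, then $B'=B\cap(U+h)$ satisfies $\mathbb P(Y\in B')\ge0.9\cdot0.99-0.01>0.88$. For $m\ge1$ and $|h|^2\le m$, inequality (4) gives
$$
\mathbb P(X+h\in B)\ge\mathbb P(Y+h\in B')\ge0.88^2e^{-m/4}>2^{-m}.
$$

**Sources of the ideas.** Lemma 3 is a discrete, one-sided form of the identity $\int_0^\infty R(t,\lambda)\,d\lambda=2w$ of Pathak and Zhivotovskiy [6, Theorem 2.2]. Zadik [11] independently found a version for finite sets, and his proof uses the same penalized maximum as ours. Lemma 4 is the classical packing argument behind Fano's method in statistics. Splitting a cell into many small pieces and one remainder follows Talagrand's partitioning scheme [9, §2.9]. Absorbing a recursion such as (2), with errors controlled by a telescoping penalized functional, follows van Handel's contraction and interpolation method [10].

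The risk identity was already combined with minimax estimation bounds in [6], which gives Sudakov minoration and Dudley-type estimates. That approach takes a separate worst case at each noise level, and so does not reach $\gamma_2$. The proofs in [7, 11] avoid this loss by fixing one prior for all noise levels, and then need duality to return to individual points of $T$. Here we fix one point and let its cells choose the noise levels, so no duality is needed.
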